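\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
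\newcommand{\ve}{{\varepsilon}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Effective Hamiltonians for quantum spin chains]{Effective Hamiltonians for decimated or noisy quantum spin chains at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We prove that the restriction of a Gibbs state of a finite range quantum spin chain to an arbitrary set of sites is exactly the Gibbs state of an interaction which decays exponentially in operator norm. This holds at every positive temperature, and also under single-site noise. We show too that a generic locally purified matrix product density operator has an exponentially local parent Hamiltonian, as conjectured by Chen, Kato and Brand\~ao. Both statements follow from a locality theorem for the operator logarithm. Its proof continues the modular flow to a complex strip and rests on a rigidity property of holomorphic families of operator algebras.
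\end{abstract}
\maketitle

\section{Introduction}\label{Intro}
Whether a Gibbs state remains a Gibbs state when some of its spins are discarded or corrupted is an old question in statistical mechanics. For classical lattice systems in dimension at least two the answer can be negative (see \cite{EFS}). For classical chains with short range interactions it is positive at every temperature, and the new interaction decays exponentially (see \cite{CU,RW}).

A quantum Gibbs state has the form $e^{-\beta H}/\Tr e^{-\beta H}$, where $H$ is a sum of local terms which need not commute. If $\rho_\Lambda$ is its marginal on a set of sites $\Lambda$, then $-\log\rho_\Lambda$ is called the effective Hamiltonian, or the entanglement Hamiltonian, of $\Lambda$. The question becomes whether this operator is a sum of quasi-local terms. A cluster expansion for it at high temperature was proposed in \cite{KKB}, but the proof of convergence turned out to be flawed. Bluhm, Capel and P\'erez-Hern\'andez \cite{BCP2} constructed local effective Hamiltonians for all $\Lambda$ at high temperature under a commutativity hypothesis, and left the non-commuting case as an open problem. For chains, Kuwahara \cite{Ku} proved at every temperature that the effective Hamiltonian of an interval differs from the original Hamiltonian by terms which are exponentially localized at the endpoints (see also \cite[Appendix A]{Sc}, and \cite{CPS} for the complement of an interval). Much more is known about the decay of the conditional mutual information, for which we refer to \cite{KB,Ku,KYL,NK}. That quantity is the expectation of a combination of four effective Hamiltonians, and its decay gives no control of their operator norms.

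Sets $\Lambda$ with an extensive boundary, such as the set of even sites, are not covered by the above results on chains. Here the effective Hamiltonian differs from $\beta H$ throughout the bulk, and at low temperature there is no small parameter. The same difficulty arises for matrix product density operators. Chen, Kato and Brand\~ao \cite{CKB} conjectured that a generic operator of this kind is the Gibbs state of a quasi-local Hamiltonian. They proved that the conditional mutual information decays for several classes, including those generated by strictly positive channels. By \cite{KB} this gives an approximation by Gibbs states whose range grows logarithmically with the length of the chain. Classical restrictions of matrix product states were treated in \cite{AAPK}.

In this paper we solve the one dimensional problem at every temperature. Given a finite range interaction, $\beta>0$ and any $\Lambda\subset\bbZ$, we construct operators $\Phi_J$, indexed by the intervals $J$ and acting on $J\cap\Lambda$, such that for every finite interval $I$,
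\[
\Tr_{I\setminus\Lambda}e^{-\beta H_I}\ \propto\ \exp\Big(-\sum_{J\subset I}\Phi_J\Big),\qquad \|\Phi_J\|\leq ce^{-\nu|J|}.
\]
The constants $c,\nu>0$ do not depend on $\Lambda$ or on the dimension of the spins, and translation invariance is not required. The partial trace can be replaced by a product of single-site channels. We obtain the same exact representation for matrix product density operators generated by completely positive maps with positive definite Choi matrices. Such maps form an open dense set of full measure, so this proves the conjecture of \cite{CKB} for the locally purified family studied there. We also show that $\log(e^{H/2}e^{H'}e^{H/2})$ is exponentially local for any two finite range Hamiltonians on a chain.

The proof has two parts. First we identify a multiplicative Markov property which Gibbs states possess, and we show that it survives local completely positive maps. This comes from a uniform contraction along the chain, in the form of a renewal inequality with exponential tails for the angles between certain subspaces. For a positive operator $\rho$, the Markov property says that conjugation by $\rho$ is local, whereas we need the locality of conjugation by $\rho^{it}$. In the second part we conjugate the half-chain algebras by $\rho^z$, with $z$ in a complex strip of width greater than one. In a suitable limit this gives a holomorphic family of algebras with period one, and we prove that such a family is constant. The resulting contraction at one large scale is then iterated to give exponential decay.

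Section \ref{SecMain} states the results for abstract families of positive operators, and Section \ref{SecApp} applies them to Gibbs states and to matrix product density operators. Section \ref{SecCuts} contains the renewal inequality, the estimates in the strip and the rigidity theorem. The locality theorems are deduced from these in Section \ref{SecProofs}.

\section{Preliminaries and main results}\label{SecMain}

\subsection{Regular families}
Attach to each $x\in\bbZ$ a finite dimensional Hilbert space $\cH_x$. The dimensions need not be bounded, and $\cH_x=\bbC$ is allowed, so finite chains are included. For a finite set $X\subset\bbZ$ put $\cH_X=\bigotimes_{x\in X}\cH_x$ and $\cA_X=B(\cH_X)$. We identify an operator with its tensor product with an identity, and $\|\cdot\|$ is the operator norm. Intervals are finite and may be empty. The letters $A,B,C$ always stand for consecutive intervals, ordered from left to right, and $AB$ denotes $A\cup B$.

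Let $(\rho_I)$ be a family of positive definite operators $\rho_I\in\cA_I$ indexed by the intervals, with $\rho_\emptyset=1$. They are not normalized and need not be marginals of each other. The example to keep in mind is $\rho_I=e^{-\beta H_I}$. Let $\kappa\geq1$ and $\mu>0$.

\begin{assumption}[Approximate factorization]\label{As1}
For all $x$, $A$ and $B$,
\[
\kappa^{-1}\leq\rho_{\{x\}}\leq\kappa\qquad\text{and}\qquad
\kappa^{-1}\rho_A\rho_B\leq\rho_{AB}\leq\kappa\,\rho_A\rho_B.
\]
\end{assumption}

\begin{assumption}[Multiplicative Markov property]\label{As2}
For all $A$, $B$ and $C$,
\begin{equation}\label{Markov}
\big\|\rho_{ABC}^{-1/2}\,\rho_{AB}\,\rho_B^{-1}\rho_{BC}\,\rho_{ABC}^{-1/2}-1\big\|\leq\kappa e^{-\mu|B|}.
\end{equation}
\end{assumption}

A family which satisfies both assumptions will be called $(\kappa,\mu)$-\emph{regular}. The product $\rho_{AB}\rho_B^{-1}\rho_{BC}$ is familiar from the theory of the Belavkin--Staszewski entropy \cite{BCCJ}, and estimates related to \eqref{Markov} for marginals of Gibbs states on intervals appear in \cite{BCP1,ACGRS}.

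\subsection{Locality theorems: main results}
\subsubsection{The effective interaction}
Define self-adjoint operators $\Phi_J\in\cA_J$ by $\Phi_{\{x\}}=-\log\rho_{\{x\}}$ and, for $x<y$,
\begin{equation}\label{Phi}
\Phi_{[x,y]}=-\log\rho_{[x,y]}+\log\rho_{[x,y-1]}+\log\rho_{[x+1,y]}-\log\rho_{[x+1,y-1]}.
\end{equation}
The sum of $\Phi_J$ over the nonempty subintervals of $I$ telescopes, and so
\begin{equation}\label{Gibbs}
\rho_I=\exp\Big(-\sum_{J\subset I}\Phi_J\Big).
\end{equation}

\begin{theorem}[Locality of the logarithm]\label{ThmLog}
There are $c,\nu>0$, depending only on $\kappa$ and $\mu$, such that every $(\kappa,\mu)$-regular family satisfies
\begin{equation}\label{LogMarkov}
\|\log\rho_{ABC}-\log\rho_{AB}-\log\rho_{BC}+\log\rho_B\|\leq ce^{-\nu|B|}
\end{equation}
for all $A,B,C$, and $\|\Phi_J\|\leq ce^{-\nu|J|}$ for all $J$.
\end{theorem}

For commuting operators \eqref{LogMarkov} follows by taking logarithms in \eqref{Markov}. In general we will derive it from a linear light cone for the modular flow.

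\begin{theorem}[A Lieb--Robinson bound]\label{ThmLR}
There are $c,\nu>0$, depending only on $\kappa$ and $\mu$, with the following property. Let $(\rho_I)$ be $(\kappa,\mu)$-regular, let $x\in\bbZ$ and $r\geq0$, and let $W\in\cA_{I\cap(-\infty,x]}$ and $Y\in\cA_{I\cap(x+r,\infty)}$. Then for all $t\in\bbR$,
\[
\big\|[W,\rho_I^{it}Y\rho_I^{-it}]\big\|\leq c\,\|W\|\,\|Y\|\,e^{\pi|t|-\nu r}.
\]
\end{theorem}

\begin{remark}
One step in the proofs, Proposition \ref{PropScale}, is a compactness argument. Thus the constants are uniform, but we do not obtain their explicit dependence on $\kappa$ and $\mu$, or on $\beta$ in the applications.
\end{remark}

\subsubsection{Stability under local maps}
Let $\cE_x:B(\cH_x)\to B(\cK_x)$ be completely positive maps, where the $\cK_x$ are finite dimensional, and put $\cE_I=\bigotimes_{x\in I}\cE_x$.

\begin{theorem}\label{ThmCP}
Suppose that $(\rho_I)$ is $(\kappa,\mu)$-regular and that
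\begin{equation}\label{Unit}
\lambda^{-1}\leq\cE_x(1)\leq\lambda\qquad\text{for all }x.
\end{equation}
Then the family $(\cE_I(\rho_I))$ is regular, with constants depending only on $\kappa$, $\mu$ and $\lambda$.
\end{theorem}

If only finitely many different nonzero maps occur, then \eqref{Unit} is no restriction, since $\cK_x$ can be replaced by the range of $\cE_x(1)$.

\section{Applications}\label{SecApp}

\subsection{Gibbs states under decimation and noise}
An interaction of range $R\geq1$ and strength $\alpha$ is a collection of operators $\Psi(X)\in\cA_X$ such that $\Psi(X)=0$ when $\operatorname{diam}X>R$, and $\sum_{X\ni x}\|\Psi(X)\|\leq\alpha$ for every $x$. Its Hamiltonians are $H_I=\sum_{X\subset I}\Psi(X)$. A \emph{cut} is the gap between two neighboring sites, and $X$ crosses a cut if it has points on both sides of it. The norms of the terms crossing a given cut add up to at most $\alpha R$.

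\begin{proposition}\label{PropExp}
Let $H^1_I,\dots,H^m_I$ come from interactions of range $R$ and strength $\alpha$, not necessarily self-adjoint, and put $M_I=e^{H^1_I}\cdots e^{H^m_I}$. Then the family $\sigma_I=M_IM_I^*$ is regular, with constants depending only on $m$, $R$ and $\alpha$.
\end{proposition}

\begin{proof}
We start with a version of Araki's estimate \cite{Ar}. Let $L_1,\dots,L_n$ be Hamiltonians of range $R$ and strength $2\alpha$. Let $V_1,\dots,V_n$ have norm at most $2\alpha R$ and be supported in an interval of length $2R$. We claim that
\begin{equation}\label{Araki}
e^{L_1}\cdots e^{L_n}=1\quad\Longrightarrow\quad\|e^{L_1+V_1}\cdots e^{L_n+V_n}\|\leq c(n,R,\alpha).
\end{equation}
If $O$ is supported in an interval of length $\ell$, then $[L_j,O]$ is the sum of an operator on the same interval, of norm at most $4\alpha\ell\|O\|$, and an operator on an interval of length $\ell+2R$, of norm at most $8\alpha R\|O\|$. Put $a=8\alpha R$. It follows that a $p$-fold nested commutator of the $L$'s with $V_j$ has norm at most $\|V_j\|\sum_k\binom pk a^k(a(k+1))^{p-k}$.

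Set $L(s)=L_j$ and $V(s)=V_j$ for $s\in[j-1,j)$. Let $N'=NL$ and $\tilde N'=\tilde N(L+V)$ on $[0,n]$, with $N(0)=\tilde N(0)=1$. Expanding in commutators we get
\[
\|N(s)V(s)N(s)^{-1}\|\leq 2\alpha R\sum_{k\geq0}\frac{(an)^k}{k!}e^{an(k+1)}<\infty.
\]
Since $(\tilde NN^{-1})'=(\tilde NN^{-1})(NVN^{-1})$ and $N(n)=1$, Gronwall's inequality gives \eqref{Araki}.

The operator $(M_AM_B)^{-1}M_{AB}$ and its inverse are products of $2m$ exponentials, and they become $1$ when the terms crossing the cut between $A$ and $B$ are deleted. By \eqref{Araki} both are bounded. This gives Assumption \ref{As1}, the single-site bounds being obvious.

For Assumption \ref{As2} we may take $A$ and $C$ nonempty. By the polar decomposition of $M_{ABC}$, the left hand side of \eqref{Markov} equals $\|Z-1\|$, where
\[
Z=M_{ABC}^{-1}\,\sigma_{AB}\,\sigma_B^{-1}\sigma_{BC}\,(M_{ABC}^*)^{-1}
\]
is a product of $8m$ exponentials. In each of the $8m$ exponents multiply the term indexed by $X$ by a complex variable $\zeta_X$. Then $Z$ becomes an entire function of these variables. There are $|B|+1$ cuts between $A$ and $C$. If $\zeta_X=0$ for all $X$ which cross one of them, then every factor splits at that cut and $Z=1$. Each $X$ crosses at most $R$ cuts, so every monomial of $Z-1$ has degree at least $|B|/R$. Now take all the variables equal to $\zeta$. By \eqref{Araki}, $Z$ is bounded for $|\zeta|\leq2$, and the Schwarz lemma gives $\|Z-1\|\leq c\,2^{-|B|/R}$ at $\zeta=1$.
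\end{proof}

Combining Proposition \ref{PropExp}, for $M_I=e^{-\beta H_I/2}$, with Theorems \ref{ThmCP} and \ref{ThmLog} we obtain our main application.

\begin{theorem}\label{ThmGibbs}
Let $\Psi$ be a self-adjoint interaction of range $R$ and strength $\alpha$, let $\beta>0$, and let $\cE_x$ be completely positive maps satisfying \eqref{Unit}. Then there are self-adjoint operators $\Phi_J\in B(\cK_J)$ such that for every interval $I$,
\[
\cE_I(e^{-\beta H_I})=\exp\Big(-\sum_{J\subset I}\Phi_J\Big),\qquad\|\Phi_J\|\leq ce^{-\nu|J|}.
\]
The constants $c,\nu>0$ depend only on $\beta\alpha$, $R$ and $\lambda$. The operator $\Phi_J$ depends only on the terms $\beta\Psi(X)$ with $X\subset J$ and on the maps $\cE_x$ with $x\in J$.
\end{theorem}

For decimation, let $\cE_x$ be the identity when $x\in\Lambda$ and the normalized trace when $x\notin\Lambda$. Then $\lambda=1$, and $\Phi_J$ acts on $J\cap\Lambda$ and depends on $\Lambda$ only through $J\cap\Lambda$. This is the statement in Section \ref{Intro}. If $\Lambda$ is finite we can let $I$ increase to $\bbZ$. The terms with $J\cap\Lambda=\emptyset$ are scalars, so the marginal on $\Lambda$ of the infinite volume Gibbs state is proportional to $\exp(-\sum_{J\cap\Lambda\neq\emptyset}\Phi_J)$.

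The choice $M_I=e^{H_I/2}e^{H_I'/2}$ gives the following, with no smallness condition on either Hamiltonian.

\begin{corollary}
Let $H_I$ and $H'_I$ come from self-adjoint interactions of range $R$ and strength $\alpha$. Then $-\log(e^{H_I/2}e^{H'_I}e^{H_I/2})=\sum_{J\subset I}\Phi_J$, where $\Phi_J\in\cA_J$ does not depend on $I$ and $\|\Phi_J\|\leq ce^{-\nu|J|}$, with $c,\nu>0$ depending only on $R$ and $\alpha$.
\end{corollary}

\subsection{Matrix product density operators}
Let $n\geq2$, $\cH_1=\cH_n=\bbC^D$, and $\cH_x=\bbC^D\otimes\bbC^D$ for $1<x<n$. Place the vector $\Omega=\sum_ie_i\otimes e_i$ on each of the $n-1$ bonds. A locally purified matrix product density operator is, up to normalization, an operator of the form
\begin{equation}\label{MPDO}
\rho=(\cE_1\otimes\cdots\otimes\cE_n)\big(|\Omega\rangle\langle\Omega|^{\otimes(n-1)}\big)
\end{equation}
with completely positive maps $\cE_x$. Recall that the Choi matrix of $\cE$ is $\sum_{i,j}e_{ij}\otimes\cE(e_{ij})$, where the $e_{ij}$ are matrix units, and that it is positive semidefinite exactly when $\cE$ is completely positive.

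\begin{theorem}\label{ThmMPDO}
Suppose that the spectra of the Choi matrices of $\cE_1,\dots,\cE_n$ lie in $[\lambda^{-1},\lambda]$. Then $\rho=\exp(-\sum_{J\subset[1,n]}\Phi_J)$, where $\Phi_J$ is self-adjoint, acts on $J$ and satisfies $\|\Phi_J\|\leq ce^{-\nu|J|}$. The constants $c,\nu>0$ depend only on $\lambda$ and $D$.
\end{theorem}

\begin{proof}
Let $\cD(X)=(1-p)X+pD^{-1}\Tr(X)1$ on $B(\bbC^D)$. Write $\cE_x=\cE'_x\circ\cD_x$, where $\cD_x$ applies $\cD$ to each tensor factor of $\cH_x$. As $p\to0$, the map $\cD^{-1}$ tends to the identity in the completely bounded norm. Hence for some $p=p(\lambda)\in(0,1)$ the Choi matrices of the $\cE_x'$ have spectra in $[(2\lambda)^{-1},2\lambda]$. These maps are then completely positive and satisfy \eqref{Unit} with $2\lambda D^2$ in place of $\lambda$. The operator $(\cD\otimes\cD)(|\Omega\rangle\langle\Omega|)$ is positive definite, so it equals $e^{-h}$ for a self-adjoint $h$. Thus $\rho=\cE'_{[1,n]}(e^{-H})$, where $H$ is the sum of the copies of $h$ on the bonds, and Theorem \ref{ThmGibbs} applies.
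\end{proof}

\begin{remark}
(i) The states in \cite{CKB}, like the finitely correlated states of \cite{FNW}, are obtained by iterating a completely positive map $\cY:B(\bbC^D)\to B(\bbC^d\otimes\bbC^D)$. They have the form \eqref{MPDO}, where in the bulk $\cE(X\otimes Y)=\Tr_{\bbC^D}\big(\cY(X)(1\otimes Y^T)\big)$. The Choi matrices of $\cE$ and $\cY$ agree up to the order of the factors. The initial state, or a reference system maximally entangled with the input, is absorbed into $\cE_1$, and the last output is absorbed into $\cE_n$. If the Choi matrix of $\cY$ is positive definite, then so are those of $\cE_1$ and $\cE_n$, and the theorem applies uniformly in $n$. This condition defines an open dense set of full measure, both among completely positive maps and among channels, and this is what we mean by generic. We make no claim about families in which the Kraus rank is constrained to be less than maximal.

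(ii) An injective matrix product state corresponds to $\cE_x(X)=V_xXV_x^*$ with injective $V_x$. After composition with a depolarizing channel of any positive strength the Choi matrix is positive definite. So arbitrarily weak depolarizing noise turns a translation invariant injective matrix product state into the Gibbs state of an exponentially decaying interaction.
\end{remark}

\section{Cuts and half-chain algebras}\label{SecCuts}
In this section and the next $(\rho_I)$ is a $(\kappa,\mu)$-regular family. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\kappa$ and $\mu$.

\subsection{Weighted norms}
Equip $\cH_I$ with the inner product $\langle\xi,\xi'\rangle_I=\langle\xi,\rho_I\xi'\rangle$, and write $\langle\cdot,\cdot\rangle_{A\otimes B}$ for the inner product defined in the same way by $\rho_A\rho_B$. For $X\in\cA_I$ set
\[
\|X\|_{I,\theta}=\|\rho_I^\theta X\rho_I^{-\theta}\|,\qquad\|X\|_I=\|X\|_{I,1/2}.
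\]
Then $\|\cdot\|_I$ is the operator norm for $\langle\cdot,\cdot\rangle_I$. If $a,b$ are positive definite and $\kappa^{-1}b\leq a\leq\kappa b$, then the L\"owner--Heinz inequality gives
\begin{equation}\label{LH}
\|a^zb^{-z}\|\leq\kappa^{1/2}\qquad\text{for }|\Re z|\leq\tfrac12.
\end{equation}
Cutting $I$ at both ends of a subinterval $J$, we deduce that
\begin{equation}\label{Intrinsic}
\|X\|_{I,\theta}\asymp\|X\|_{J,\theta}\qquad\text{for }X\in\cA_J,\ |\theta|\leq\tfrac12.
\end{equation}

The effect of a cut is recorded by the operator
\[
T_{A|B}=(\rho_A\rho_B)^{-1}\rho_{AB},\qquad\text{so that}\qquad\langle\xi,\xi'\rangle_{AB}=\langle\xi,T_{A|B}\,\xi'\rangle_{A\otimes B}.
\]
Assumption \ref{As1} gives $\|T_{A|B}^{\pm1}\|_{AB}\leq\kappa$. Moreover,
\[
T_{A|BC}^{-1}T_{A|B}=\rho_{ABC}^{-1}\rho_{BC}\rho_B^{-1}\rho_{AB},\qquad
T_{AB|C}^{-1}T_{B|C}=\rho_{ABC}^{-1}\rho_{AB}\rho_B^{-1}\rho_{BC}.
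\]
These identities prove the following.

\begin{lemma}\label{LemT}
Under Assumption \ref{As1}, each of the two quantities
\[
\|T_{A|BC}-T_{A|B}\|_{ABC},\qquad\|T_{AB|C}-T_{B|C}\|_{ABC}
\]
is within a factor $\kappa$ of the left hand side of \eqref{Markov}.
\end{lemma}

\subsection{A renewal inequality for angles}
Fix nonzero subspaces $\cK_x\subset\cH_x$, and let $\Pi_J$ be the projection of $\cH_J$ onto $\cK_J=\bigotimes_{x\in J}\cK_x$ which is orthogonal for $\langle\cdot,\cdot\rangle_J$. Fix also an interval $I$. Inside $(\cH_I,\langle\cdot,\cdot\rangle_I)$ consider the subspaces
\[
\cP_j=\cH_{\leq j}\otimes\cK_{>j},\qquad\cQ_j=\cK_{\leq j}\otimes\cH_{>j},\qquad j\in\bbZ,
\]
where the subscripts refer to the sites of $I$ on either side of the cut. The first sequence increases, the second decreases, and $\cP_j\cap\cQ_j=\cK_I$. Let $p_j$ and $q_j$ be the orthogonal projections onto $\cP_j\ominus\cK_I$ and $\cQ_j\ominus\cK_I$.

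The number $\|q_{j+m}p_j\|_I$ is a conditional maximal correlation coefficient. For a Markov chain such coefficients are submultiplicative (see \cite{Br}). The next proof adapts that classical argument to a Markov property with exponential tails.

\begin{proposition}\label{PropAngle}
There is $\nu_0=\nu_0(\kappa,\mu)>0$ such that $\|q_{j+m}p_j\|_I\leq e^{-\nu_0m}$ for all $j$ and $m$.
\end{proposition}

\begin{proof}
Norms are taken with respect to $\langle\cdot,\cdot\rangle_I$. Let $u\in\cP_j\ominus\cK_I$ and $v\in\cQ_j\ominus\cK_I$. Let $d$ denote distance for the product inner product associated with the cut after $j$. For that inner product $\cP_j$ and $\cQ_j$ are orthogonal modulo $\cK_I$. Hence
\[
\|u-v\|^2\geq\kappa^{-1}d(u-v,\cK_I)^2\geq\kappa^{-1}d(u,\cK_I)^2\geq\kappa^{-2}\|u\|^2.
\]
Taking $v=q_ju$ we obtain
\begin{equation}\label{OneStep}
\|q_jp_j\|\leq\vartheta:=(1-\kappa^{-2})^{1/2}<1.
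\end{equation}

Next we claim that
\begin{equation}\label{Tail}
\|(1-p_{j+k})q_jp_j\|\lesssim e^{-\mu k}\qquad(k\geq0).
\end{equation}
Write $I=ABC$ with $A=I\cap(-\infty,j]$ and $B=I\cap(j,j+k]$. If $A$ or $C$ is empty the left hand side vanishes, so we may assume that $|B|=k$. Let $\pi$ be the $\langle\cdot,\cdot\rangle_{AB}$-orthogonal projection of $\cH_{AB}$ onto $\cK_A\otimes\cH_B$. Then $\|\pi\|_I\lesssim1$ by \eqref{Intrinsic}, and $\Pi_AT_{A|B}(1-\pi)=0$. For $u\in\cP_j\ominus\cK_I$ and $v\in\cQ_j$, Lemma \ref{LemT} therefore gives
\[
|\langle v,(1-\pi)u\rangle_I|=|\langle v,(T_{A|BC}-T_{A|B})(1-\pi)u\rangle_{A\otimes BC}|\lesssim e^{-\mu k}\|u\|\|v\|.
\]
Since $\pi u\in\cQ_j$, this says that $\|q_ju-\pi u\|\lesssim e^{-\mu k}\|u\|$. Since also $\pi u\in\cP_{j+k}$ and $q_ju\perp\cK_I$, \eqref{Tail} follows.

Put $a(m)=\sup_j\|q_{j+m}p_j\|\leq1$ for $m\in\bbZ$. For $m,k_0\geq1$ we have
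\[
q_{j+m}p_j=q_{j+m}\Big(p_{j+k_0}+\sum_{k>k_0}(p_{j+k}-p_{j+k-1})\Big)q_jp_j,
\]
because $q_{j+m}q_j=q_{j+m}$ and the bracket is the projection onto $\cK_I^\perp$. We have $p_{j+k}-p_{j+k-1}=p_{j+k}(1-p_{j+k-1})$. So \eqref{OneStep} and \eqref{Tail} yield, with $c_0=c_0(\kappa,\mu)$,
\[
a(m)\leq\vartheta\,a(m-k_0)+c_0\sum_{k>k_0}e^{-\mu k}a(m-k).
\]
Choose $k_0$ large and then $\nu_0\in(0,\mu)$ small so that $\vartheta e^{\nu_0k_0}+c_0\sum_{k>k_0}e^{(\nu_0-\mu)k}\leq1$. The bound $a(m)\leq e^{-\nu_0m}$ is trivial for $m\leq0$, and it follows for $m\geq1$ by induction.
\end{proof}

\subsection{Proof of Theorem \ref{ThmCP}}
Assumption \ref{As1} for the new family follows from \eqref{Unit} and the positivity of $\cE_I$. To verify Assumption \ref{As2}, use Stinespring's theorem to write $\cE_x(X)=V_x^*(X\otimes1)V_x$. The maps $V_x$ are injective by \eqref{Unit}. Tensoring $\rho_I$ with identities does not affect regularity. The left hand side of \eqref{Markov} is the norm, with respect to $\langle\cdot,\cdot\rangle_{ABC}$, of the sesquilinear form $\rho_{AB}\rho_B^{-1}\rho_{BC}-\rho_{ABC}$. It is therefore unchanged when each $\rho_I$ is replaced by $m_I^*\rho_Im_I$, where $m_I=\bigotimes_{x\in I}m_x$ is invertible. By the polar decomposition of $V_x$ we may thus assume that $V_x$ is the inclusion of a subspace $\cK_x\subset\cH_x$.

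The inner products of the new family are now the restrictions of $\langle\cdot,\cdot\rangle_I$ to $\cK_I$, and its cut operators are
\[
\tilde T_{A|B}=\Pi_A\Pi_BT_{A|B}\big|_{\cK_{AB}}.
\]
By Lemma \ref{LemT} it suffices to show that $\tilde T_{A|BC}-\tilde T_{A|B}$ is exponentially small in $|B|$. We may assume that $|B|\geq3$. Split $B$ into consecutive intervals $B_1,B_2,B_3$ of lengths at least $\ell=\lfloor|B|/3\rfloor$. By Lemma \ref{LemT} and \eqref{Intrinsic}, on $\cK_{ABC}$ we have
\[
\tilde T_{A|BC}-\tilde T_{A|B}=\Pi_A(\Pi_{BC}-\Pi_B)T_{A|B_1}+O(e^{-\mu\ell}).
\]
The operator $T_{A|B_1}$ maps $\cK_{ABC}$ into $\cH_A\otimes\cH_{B_1}\otimes\cK_{B_2B_3C}$. For the inner product $\langle\cdot,\cdot\rangle_{A\otimes BC}$, tensoring with the identity of $\cH_A$ does not change operator norms. So it remains to estimate $(\Pi_{BC}-\Pi_B)\xi$ for $\xi\in\cH_{B_1}\otimes\cK_{B_2B_3C}$.

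Put $\xi'=(1-\Pi_B)\xi$. Since $\Pi_B\xi\in\cK_{BC}$, we have $(\Pi_{BC}-\Pi_B)\xi=\Pi_{BC}\xi'$. For $\chi\in\cK_{BC}$, Lemma \ref{LemT} gives
\[
\langle\xi',\chi\rangle_{BC}=\langle\xi',T_{B_3|C}\chi\rangle_{B\otimes C}+O(e^{-\mu\ell})\|\xi\|_{BC}\|\chi\|_{BC}.
\]
We apply Proposition \ref{PropAngle} to the interval $B$, with $j=\max B_1$ and $m=|B_2|$. We have $\xi'\in(\cP_j\ominus\cK_B)\otimes\cH_C$ and $T_{B_3|C}\chi\in\cQ_{j+m}\otimes\cH_C$, so the first term on the right is $O(e^{-\nu_0\ell})\|\xi\|_{BC}\|\chi\|_{BC}$. Hence $\|\Pi_{BC}\xi'\|_{BC}\lesssim e^{-\nu_0\ell}\|\xi\|_{BC}$, as required.
\qed

\subsection{Continuation to a complex strip}\label{SecStrip}
Fix an interval $I$ and write $\rho=\rho_I$. For $r\in\bbZ$ let $\cA_{\leq r}$ and $\cA_{>r}$ be the algebras of the two parts $I\cap(-\infty,r]$ and $I\cap(r,\infty)$, and let $\rho_{(r)}$ be the product of the two corresponding members of the family. For $z\in\bbC$ set $\Gamma_r(z)=\rho^z\rho_{(r)}^{-z}$ and
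\begin{align*}
\cL_r(z)&=\rho^z\cA_{\leq r}\rho^{-z}=\Gamma_r(z)\cA_{\leq r}\Gamma_r(z)^{-1},\\
\cR_r(z)&=\rho^z\cA_{>r}\rho^{-z}=\Gamma_r(z)\cA_{>r}\Gamma_r(z)^{-1}.
\end{align*}
These algebras are commutants of each other, and $\cL_r(z)$ increases with $r$. We have
\begin{equation}\label{Reflect}
\Gamma_r(-\bar z)^*=\Gamma_r(z)^{-1},\qquad\cL_r(z)^*=\cL_r(-\bar z),\qquad\cR_r(z)^*=\cR_r(-\bar z).
\end{equation}
By \eqref{LH}, $\Gamma_r(z)^{\pm1}$ is bounded for $|\Re z|\leq\frac12$. The exponential rate in \eqref{Markov} lets us widen this strip, and it makes the algebras approximately periodic in $z$. Put $\gamma=\mu/2$.

\begin{lemma}\label{LemStrip}
There is $\eta=\eta(\kappa,\mu)\in(0,\frac18]$ such that the following holds in the strip $S=\{|\Re z|<\frac12+2\eta\}$.

(i) $\|\Gamma_r(z)^{\pm1}\|\lesssim1$ for all $r$ and all $z\in S$.

(ii) If $z,z'\in S$, $z-z'=\pm1$ and $k\geq0$, then for all $X\in\cL_r(z)$ and $Y\in\cR_{r+k}(z')$,
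\[
\|[X,Y]\|\lesssim e^{-\gamma k}\|X\|\|Y\|.
\]
\end{lemma}

\begin{proof}
Let $J_k=I\cap(r-k,r+k]$, and let $T_{r,k}$ be the cut operator of $J_k$ for the cut after $r$. Then $T_{r,0}=1$, and $T_{r,k}=\rho_{(r)}^{-1}\rho$ for large $k$. Let $D_k$ be either $T_{r,k+1}-T_{r,k}$ or $T_{r,k+1}^{-1}-T_{r,k}^{-1}$. Two applications of Lemma \ref{LemT}, together with \eqref{Intrinsic}, give $\|D_k\|_{J_{k+1}}\lesssim e^{-\mu k}$. By Assumption \ref{As1} the spectrum of $\rho_J$ lies in $[\kappa^{-2|J|},\kappa^{2|J|}]$. So for $\frac12-2\eta\leq\theta\leq\frac12$,
\[
\|D_k\|_{I,\theta}\asymp\|D_k\|_{J_{k+1},\theta}\leq\kappa^{16\eta(k+1)}\|D_k\|_{J_{k+1}}\lesssim e^{-\gamma k},
\]
provided that $16\eta\log\kappa\leq\gamma$. Now let $\frac12-2\eta\leq\Re z\leq\frac12$ and consider
\[
g_r(z)=\rho^z(\rho_{(r)}^{-1}\rho)\rho^{-z}=\Gamma_r(z)\Gamma_r(z-1)^{-1}.
\]
Summing over $k$ we see that $g_r(z)^{\pm1}$ is bounded, and that it lies within $O(e^{-\gamma k})$ of $\rho^z\cA_{J_k}\rho^{-z}\subset\cL_{r+k}(z)\cap\cR_{r-k}(z)$. In particular $\Gamma_r(z-1)^{\pm1}$ is bounded. Together with \eqref{Reflect} this proves (i).

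For the same values of $z$, let $X\in\cL_r(z-1)$ and $Y\in\cR_{r+k}(z)$. Then $X=g_r(z)^{-1}X'g_r(z)$ with $X'\in\cL_r(z)$ and $\|X'\|\lesssim\|X\|$. The operator $Y$ commutes with $X'$, and it commutes with $g_r(z)^{\pm1}$ up to $O(e^{-\gamma k})\|Y\|$. This gives the bound in (ii). If instead $X\in\cL_r(z)$ and $Y\in\cR_{r+k}(z-1)$, we write $Y=g_{r+k}(z)^{-1}Y'g_{r+k}(z)$ with $Y'\in\cR_{r+k}(z)$ and argue in the same way. The remaining pairs of points are the images of these under $z\mapsto-\bar z$, and for them we take adjoints.
\end{proof}

We will measure the distance to $\cL_r(z)$ by commutators. Put $u(z)=\Gamma_r(z)u\Gamma_r(z)^{-1}$ for unitary $u\in\cA_{>r}$, and define
\begin{gather*}
E_r(z)X=\int u(z)Xu(z)^{-1}\,du,\\
\delta_r(X,z)=\sup\{\|[X,Y]\|:\ Y\in\cR_r(z),\ \|Y\|\leq1\},
\end{gather*}
where $du$ is the Haar probability measure. Then $E_r(z)$ is a projection onto $\cL_r(z)$ which is holomorphic in $z$. By Lemma \ref{LemStrip} (i), for $z\in S$,
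\begin{equation}\label{Dist}
\|E_r(z)\|\lesssim1\qquad\text{and}\qquad\|X-E_r(z)X\|\asymp\delta_r(X,z).
\end{equation}

\subsection{A rigidity theorem}
In this subsection $\bH$ is an arbitrary Hilbert space, and $S=\{|\Re z|<b_0\}$ for some $b_0>\frac12$. We will use two classical results. By the theorem of Kadison and Sakai \cite{Ka,Sa}, every derivation of a von Neumann algebra into itself is inner. By the theorem of Bartle and Graves \cite{BG}, a bounded linear surjection between Banach spaces has a continuous right inverse which maps bounded sets to bounded sets.

\begin{theorem}\label{ThmRigid}
Let $\cN_r$, $r\in\bbN$, be von Neumann algebras on $\bH$. Let $\Gamma_r:S\to B(\bH)$ be holomorphic functions with invertible values such that
\[
\sup_{r,z}\|\Gamma_r(z)\|<\infty\qquad\text{and}\qquad\Gamma_r(-\bar z)^*=\Gamma_r(z)^{-1}.
\]
Suppose that for each $z$ the algebras $\cN_r(z)=\Gamma_r(z)\cN_r\Gamma_r(z)^{-1}$ decrease with $r$, and let $\cN(z)$ be their intersection. If $\cN(\frac12+it)=\cN(-\frac12+it)$ for all $t\in\bbR$, then $\cN(z)=\cN(0)$ whenever $|\Re z|\leq\frac12$.
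\end{theorem}

\begin{proof}
Since $\Gamma_r(0)$ is unitary, $\cN:=\cN(0)$ is a von Neumann algebra.

\emph{Step 1: a single function conjugates $\cN$ to $\cN(z)$.} Put $V_r=\Gamma_r'\Gamma_r^{-1}$. In our application $V_r(0)$ comes from the surface energy $\log\rho-\log\rho_{(r)}$, and this step is related to Kishimoto's construction of dynamics from bounded surface energy \cite{Ki}.

By Cauchy's estimate the $V_r$ are uniformly bounded on every narrower strip, and $V_r(-\bar z)^*=V_r(z)$. Fix a non-principal ultrafilter on $\bbN$. Along it, a locally uniformly bounded sequence of holomorphic operator valued functions has a pointwise limit in the weak operator topology, and this limit is holomorphic by Montel's theorem. Let $V$ be the limit of the $V_r$, and solve
\[
U'=VU,\qquad U(0)=1
\]
on $S$. Then $U(z)$ is invertible and $U(-\bar z)^*=U(z)^{-1}$, since both sides solve the same differential equation. Thus $U$ is unitary on the imaginary axis, and by Gronwall's inequality $U^{\pm1}$ is bounded on $|\Re z|\leq\frac12$. We claim that
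\begin{equation}\label{Trivial}
\cN(z)=U(z)\,\cN\,U(z)^{-1}\qquad(z\in S).
\end{equation}

Call a holomorphic function $W$ on $S$ a \emph{section} if $W(z)\in\cN(z)$ for all $z$. Every $W_0\in\cN(z_0)$ is the value at $z_0$ of a section, namely the limit of the functions
\[
\Gamma_r(z)\Gamma_r(z_0)^{-1}\,W_0\,\Gamma_r(z_0)\Gamma_r(z)^{-1}\in\cN_r(z).
\]
Here we use that the $\cN_r(z)$ are weakly closed and decreasing. If $W$ is a section, then $\Gamma_r^{-1}W\Gamma_r$ takes values in $\cN_r$, and so does its derivative. This means that $W'(z)-[V_r(z),W(z)]\in\cN_r(z)$. Passing to the limit, $W'-[V,W]$ is again a section.

Now $(U^{-1}WU)'=U^{-1}(W'-[V,W])U$. By induction, all the derivatives of $U^{-1}WU$ at a point $z_1$ belong to the closed subspace $U(z_1)^{-1}\cN(z_1)U(z_1)$. By analytic continuation, so do all the values of this function. Hence $U(z_0)^{-1}\cN(z_0)U(z_0)\subset U(z_1)^{-1}\cN(z_1)U(z_1)$ for all $z_0,z_1\in S$, which proves \eqref{Trivial}.

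\emph{Step 2: splitting the boundary values.} For $\Re z=\pm\frac12$ put
\[
w(z)=U(z)^*U(z)=U(z\mp1)^{-1}U(z).
\]
The operators $w(z)$ are positive, and they and their inverses are uniformly bounded. By \eqref{Trivial} and the hypothesis, $\Ad w:X\mapsto wXw^{-1}$ preserves $\cN$. The operator $\ad(\log w)=[\log w,\cdot\,]$ on $B(\bH)$ has real spectrum, and its exponential is $\Ad w$. So it is the principal logarithm of $\Ad w$, whose spectrum is a compact subset of $(0,\infty)$. Expanding the logarithm around a large positive number, we see that $\ad(\log w)$ is a norm limit of polynomials in $\Ad w$. It therefore preserves $\cN$.

Let $\mathfrak D$ be the real Banach space of self-adjoint $L\in B(\bH)$ with $[L,\cN]\subset\cN$. By the Kadison--Sakai theorem, addition maps $\cN_{\rm sa}\oplus\cN'_{\rm sa}$ onto $\mathfrak D$, where $\cN'$ is the commutant. By the Bartle--Graves theorem, $\log w=h_1+h_2$, where $h_1$ and $h_2$ are bounded norm continuous functions on the two lines with values in $\cN_{\rm sa}$ and $\cN'_{\rm sa}$. Thus $w=w_1w_2$, where $w_j=e^{h_j}$.

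\emph{Step 3: factorization.} Identify the strip $|\Re z|<\frac12$ conformally with the unit disc, with coordinate $\zeta$. The functions $U$, $w_1$ and $w_2$ are bounded, and they are norm continuous on the circle except at two points. They act by multiplication on the space $L^2$ of square integrable $\bH$-valued functions on the circle. Let $H^2\subset L^2$ be the Hardy space, $P$ the projection onto it, and $\iota:\bH\to H^2$ the inclusion of the constants. Since $U^{\pm1}$ is bounded and holomorphic, $UH^2=H^2$.

We factorize $w_j$ as in the theorems of Wiener--Masani and Devinatz \cite{WM,De}. We recall the construction, because we need to know which algebra contains the factor. Let $\cM_1=\cN$ and $\cM_2=\cN'$. The Toeplitz operator $t_j=Pw_j|_{H^2}$ is positive and invertible. Put $\varphi_j=t_j^{-1}\iota$ and $s_j=\iota^*\varphi_j$, so that $s_j$ is positive and invertible. For the inner product $\langle f,w_jg\rangle$ on $H^2$, multiplication by $\zeta$ is an isometry with $\bigcap_k\zeta^kH^2=0$. The orthogonal complement of its range is $\{f:t_jf\in\iota\bH\}=\varphi_j\bH$, and $\varphi_js_j^{-1/2}$ maps $\bH$ isometrically onto this subspace. By the Wold decomposition, the formula
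\[
G_j(\zeta^k\iota\xi)=\zeta^k\varphi_js_j^{-1/2}\xi\qquad(k\in\bbZ,\ \xi\in\bH)
\]
defines a bounded operator on $L^2$ with
\[
G_j^*w_jG_j=1,\qquad G_jH^2=H^2.
\]
It commutes with $\zeta$. It also commutes with $\cM_j'$, because $P$, $\iota$ and $w_j$ do. So its Fourier coefficients $G_{j,k}=\iota^*\zeta^{-k}G_j\iota$ lie in $\cM_j$, and they vanish for $k<0$. The operator $G_j$ is the strong limit of the Fej\'er means of the series $G_j(\zeta)=\sum_k\zeta^kG_{j,k}$. In particular $G_1$ commutes with $w_2$.

Let $\Theta=UG_1G_2$. Then
\[
\Theta^*\Theta=G_2^*(G_1^*w_1G_1)w_2G_2=1,\qquad\Theta H^2=H^2.
\]
Thus $\Theta$ restricts to a unitary operator on $H^2$ which commutes with $\zeta$. It maps $H^2\ominus\zeta H^2=\iota\bH$ onto itself, so $\Theta\iota=\iota\Theta_0$ for a unitary $\Theta_0$ on $\bH$. Evaluating inside the disc,
\[
U(\zeta)G_1(\zeta)G_2(\zeta)=\Theta_0\qquad(|\zeta|<1).
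\]
The operators $G_1(\zeta)\in\cN$ and $G_2(\zeta)\in\cN'$ commute and their product is invertible. So each is invertible and conjugates $\cN$ onto itself. By \eqref{Trivial}, $\cN(z)=\Theta_0\cN\Theta_0^{-1}$ throughout the open strip, and taking $z=0$ shows that this algebra is $\cN$. The norm continuity of $U^{\pm1}$ extends the conclusion to the boundary lines.
\end{proof}

\subsection{Application: locality at one large scale}
We return to the notation of Section \ref{SecStrip}.

\begin{proposition}\label{PropScale}
For all $\ve,\tau>0$ there is $L_0=L_0(\ve,\tau,\kappa,\mu)$ with the following property. Let $L\geq L_0$, let $|\Re z|,|\Re z'|\leq\frac12$ and let $|\Im(z-z')|\leq\tau$. Then for every $(\kappa,\mu)$-regular family, every $I$ and $r$, and all $X\in\cL_r(z)$ and $Y\in\cR_{r+L}(z')$,
\[
\|[X,Y]\|\leq\ve\|X\|\|Y\|.
\]
\end{proposition}

\begin{proof}
Suppose not. Translating the chain and conjugating by $\rho^{it}$, we find for each $n$ a regular family, an interval $I_n$, points $z_n,z_n'$ in the rectangle $|\Re z|\leq\frac12$, $|\Im z|\leq\tau$, and operators of norm one
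\[
X_n\in\cL^{(n)}_0(z_n),\qquad Y_n\in\cR^{(n)}_n(z_n'),\qquad\|[X_n,Y_n]\|>\ve.
\]
Let $\bH$ be the ultraproduct of the underlying Hilbert spaces along a non-principal ultrafilter. A bounded sequence of operators defines an operator on $\bH$, whose norm is the limit of the norms. Let $X$, $Y$ and $\Gamma_r(z)$ be defined by $(X_n)$, $(Y_n)$ and $(\Gamma_r^{(n)}(z))$, so that $\|[X,Y]\|\geq\ve$. By Lemma \ref{LemStrip} (i) and Cauchy's estimates, the functions $\Gamma_r^{(n)}$ are locally equicontinuous, and the $\Gamma_r$ are holomorphic and uniformly bounded on $S$. They satisfy the first identity in \eqref{Reflect}.

Let $\mathbf L_r(z)$ be the algebra of operators defined by bounded sequences in $\cL_r^{(n)}(z)$. Then $\mathbf L_r(0)$ is self-adjoint and $\mathbf L_r(z)=\Gamma_r(z)\mathbf L_r(0)\Gamma_r(z)^{-1}$. Put $\cN_r=\mathbf L_r(0)'$. In the notation of Theorem \ref{ThmRigid}, $\cN_r(z)=\mathbf L_r(z)'$ decreases with $r$, and $\cN(z)$ is the commutant of $\bigcup_r\mathbf L_r(z)$. If $z,z'\in S$ and $z-z'=\pm1$, then by Lemma \ref{LemStrip} (ii) and \eqref{Dist} every element of $\mathbf L_r(z)$ of norm one lies within $O(e^{-\gamma k})$ of $\mathbf L_{r+k}(z')$. So the two unions have the same norm closure, and $\cN(z)=\cN(z')$. By Theorem \ref{ThmRigid}, $\cN(z)$ is constant on $|\Re z|\leq\frac12$.

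Let $z_\infty$ and $z'_\infty$ be the limits of $z_n$ and $z_n'$. By equicontinuity $X\in\mathbf L_0(z_\infty)$. For $n\geq r$ the operator $Y_n$ commutes with $\cL_r^{(n)}(z_n')$, so in the same way $Y\in\cN_r(z'_\infty)$ for every $r$. Hence $Y\in\cN(z_\infty')=\cN(z_\infty)$, and $[X,Y]=0$. This is a contradiction.
\end{proof}

\section{Proofs of the locality theorems}\label{SecProofs}

\subsection{The Lieb--Robinson bound}
We prove Theorem \ref{ThmLR} in the notation of Section \ref{SecStrip}. We may assume that $x=0$ and that $W\in\cA_{\leq0}$ is self-adjoint with $\|W\|\leq1$. For $r\geq0$ put
\[
F_r(z)=W-E_r(z)W.
\]
These functions are holomorphic and bounded on $S$. They satisfy $F_r(0)=0$ and $F_r(z)^*=F_r(-\bar z)$, and they vanish identically for large $r$. Let $b=\frac12+\eta$, and let $0<\nu\leq\min(1,\gamma/2)$ be chosen later. The implicit constants below do not depend on $\nu$. For $|\theta|\leq b$ define
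\[
M(\theta)=1+\sup_{r\geq0,\ y\in\bbR}e^{\nu r-\pi|y|}\|F_r(\theta+iy)\|.
\]
This is a finite even function of $\theta$. We will bound $M(0)$ independently of $I$.

\emph{Step 1: comparison of the vertical lines.} Let $z$ and $z'=z\pm1$ lie in the strip $|\Re z|\leq b$, and let $y=\Im z$. Write $E_r(z')W=\sum_{j=0}^rW_j$, where $W_0=E_0(z')W$ and $W_j=F_{j-1}(z')-F_j(z')$ for $j\geq1$. Then $W_j\in\cL_j(z')$ and $\|W_j\|\lesssim M(\Re z')e^{\pi|y|-\nu j}$. We apply Lemma \ref{LemStrip} (ii) to each $W_j$ and sum. Since $\nu\leq\gamma/2$, for all $m\geq0$ we get
\begin{equation}\label{Shift}
\delta_{r+m}\big(E_r(z')W,z\big)\lesssim M(\Re z')\,e^{\pi|y|-\nu r-\gamma m}.
\end{equation}
Take $m=0$, $\Re z=b$ and $z'=z-1$. By \eqref{Dist},
\[
\|F_r(z)\|\lesssim\delta_r(W,z)\leq2\|F_r(z')\|+\delta_r\big(E_r(z')W,z\big),
\]
and therefore $M(b)\lesssim M(b-1)=M(1-b)$. On the other hand, $|\cos^2(\pi z/2)|\asymp e^{\pi|\Im z|}$ in our strip. The three lines theorem for $F_r(z)/\cos^2(\pi z/2)$ gives
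\[
M(\theta)\lesssim M(0)^{1-\theta/b}M(b)^{\theta/b}\qquad(0\leq\theta\leq b).
\]
As $1-b<b$, these two estimates imply that $M(b)\lesssim M(0)$. Consequently
\begin{equation}\label{Lines}
M(\pm\tfrac12)\lesssim M(0).
\end{equation}

\emph{Step 2: contraction.} Put $z_t=-\frac12+it$ and
\[
\Delta_r(t)=F_r(z_t+1)-F_r(z_t)=E_r(z_t)W-E_r(z_t+1)W.
\]
Integrate $\pi\big(\cot\pi(z-iy)-\cot\pi z\big)F_r(z)$ over the boundary of the strip $|\Re z|\leq\frac12$. The kernel has period one and decays exponentially, and $F_r(0)=0$. The residue theorem gives
\begin{equation}\label{Cauchy}
F_r(iy)=\int_\bbR k(y,t)\Delta_r(t)\,dt,\qquad k(y,t)=\frac{i\sinh\pi y}{2\cosh\pi(t-y)\,\cosh\pi t}.
\end{equation}
Note that $|k(y,t)|\leq e^{\pi|y|-\pi|t|-\pi|t-y|}$.

Let $\ve,\tau>0$ and $L\geq L_0(\ve,\tau,\kappa,\mu)$. Since $E_r(z_t)W\in\cL_r(z_t)$, the estimates \eqref{Lines}, \eqref{Shift} and \eqref{Dist} give
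\begin{align*}
\|\Delta_r(t)\|&\lesssim M(0)e^{\pi|t|-\nu r},\\
\|\Delta_r(t)-E_{r+L}(z_t)\Delta_r(t)\|&\lesssim e^{-\gamma L}M(0)e^{\pi|t|-\nu r}.
\end{align*}
Let $Y\in\cR_{r+2L}(iy)$ with $\|Y\|\leq1$. When $|t-y|\leq\tau$ we can apply Proposition \ref{PropScale} to $Y$ and $E_{r+L}(z_t)\Delta_r(t)\in\cL_{r+L}(z_t)$. This yields
\[
\|[\Delta_r(t),Y]\|\lesssim(\ve+e^{-\gamma L})M(0)e^{\pi|t|-\nu r}.
\]
For the other values of $t$ we bound the commutator by $2\|\Delta_r(t)\|$. We have $[W,Y]=[F_r(iy),Y]$. So \eqref{Cauchy} and \eqref{Dist} give, with $c_1=c_1(\kappa,\mu)$,
\[
\|F_{r+2L}(iy)\|\leq c_1\big(\ve+e^{-\gamma L}+e^{-\pi\tau}\big)M(0)\,e^{\pi|y|-\nu r}.
\]
Choose $\ve$ and $\tau$, and then $L\geq1$, so that $c_1(\ve+e^{-\gamma L}+e^{-\pi\tau})\leq\frac16$. Then take $\nu=\min(\gamma/2,1/(2L))$. All these choices depend only on $\kappa$ and $\mu$. For $r<2L$ we use the bound $\|F_r(iy)\|\leq2$, which holds because $\Gamma_r(iy)$ is unitary. Altogether
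\[
M(0)\leq1+e^{2\nu L}\big(2+\tfrac16M(0)\big)\leq1+2e+\tfrac12M(0).
\]
Since $M(0)$ is finite, $M(0)\leq13$. Finally, if $Y\in\cA_{>r}$ then $\rho^{it}Y\rho^{-it}\in\cR_r(it)$, and
\[
\|[W,\rho^{it}Y\rho^{-it}]\|\leq2\|F_r(it)\|\|Y\|\leq26\,\|Y\|e^{\pi|t|-\nu r}.
\]
\qed

\subsection{The effective interaction}
We now prove Theorem \ref{ThmLog}. If $A$ or $C$ is empty, the left hand side of \eqref{LogMarkov} vanishes. If $B$ is empty, it is at most $\log\kappa$ by the operator monotonicity of the logarithm. So let $A,B,C$ be nonempty and put $I=ABC$.

Following Connes' $2\times2$ matrix trick \cite{Co}, we realize the cocycles $\Gamma_r$ through the modular flow of a larger system. Add a qubit at each site. For an interval $J$ and $s\in\{0,1\}^J$, cut $J$ after every site $x$ with $s_x=1$, and let $\rho_J^s$ be the product of the operators $\rho_P$ over the resulting pieces $P$. Put
\[
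\hat\rho_J=\sum_{s\in\{0,1\}^J}\rho_J^s\otimes|s\rangle\langle s|.
\]
This family is $(\kappa,\mu)$-regular, as we can check for each $s$ separately. For Assumption \ref{As1}, one more cut splits at most one piece. For Assumption \ref{As2}, the operator $\rho^s_{AB}(\rho_B^s)^{-1}\rho^s_{BC}$ is the product over the pieces of $\rho_{P\cap AB}\,\rho_{P\cap B}^{-1}\,\rho_{P\cap BC}$. This factor equals $\rho_P$ unless $P$ meets both $A$ and $C$. There is at most one such piece, and it contains $B$.

Let $x=\max A$ and $y=\max B$, and let $X_x$ and $X_y$ flip the added qubits at these sites. The operator $Z=\hat\rho_I^{\,it}X_y\hat\rho_I^{\,-it}X_y$ is block diagonal, and its block at $s$ is $(\rho_I^s)^{it}(\rho_I^{s'})^{-it}$, where $s'$ is $s$ flipped at $y$. Since $X_x$ and $X_y$ commute, Theorem \ref{ThmLR} for the family $(\hat\rho_J)$ gives
\[
\|Z-X_xZX_x\|\lesssim e^{\pi|t|-\nu|B|}.
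\]
The block of $Z-X_xZX_x$ at $s=0$ is $f(it)$, where
\[
f(z)=\rho_{ABC}^z(\rho_{AB}\rho_C)^{-z}-\rho_{BC}^z(\rho_B\rho_C)^{-z}.
\]
By \eqref{LH}, $\|f(z)\|\lesssim1$ for $|\Re z|\leq\frac12$. We apply the three lines theorem to $f(z)/\cos^2(\pi z/2)$ on each half of this strip, and find that $\|f(z)\|\lesssim e^{-\nu|B|/2}$ for $|z|\leq\frac14$. By Cauchy's estimate the same bound holds for
\[
f'(0)=\log\rho_{ABC}-\log\rho_{AB}-\log\rho_{BC}+\log\rho_B.
\]
This proves \eqref{LogMarkov}, with $\nu/2$ in place of $\nu$. For $|J|\geq2$ the bound on $\Phi_J$ is the special case in which $A$ and $C$ are single sites, by \eqref{Phi}. For $|J|=1$ we have $\|\Phi_J\|\leq\log\kappa$.
\qed

\end{document}
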